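\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\begin{center}
\textbf{\Large A No-Lose Theorem for the NMSSM $4\tau$ Channel\\
in Higgs-strahlung and Vector Boson Fusion,\\ and Its Blind Spots\\}
\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive an analytic no-lose theorem for the decay $h\to a_1a_1\to4\tau$ in the Next-to-Minimal Supersymmetric Standard Model (NMSSM). It follows from an expression for the $ha_1a_1$ vertex that remains exact under any phase-independent correction to the Higgs potential. For $\kappa\mu A_\lambda\ge0$, the 125 GeV boson must either decay to $a_1a_1$ or have a singlet component, by an amount that we bound explicitly from below. The bound is asymptotically sharp. Under a positivity condition on the couplings, a sum rule also bounds from below the $4\tau$ cross section in Higgs-strahlung (HS) and Vector Boson Fusion (VBF), summed over the scalars. For the opposite sign we find exactly where the decay and the mixing vanish together.
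\end{abstract}

\section{Introduction}

The NMSSM \cite{review} generates the $\mu$ term from the vacuum expectation value of a singlet. Its neutral Higgs sector contains three scalars $h_{1,2,3}$ and two pseudoscalars $a_{1,2}$. If $a_1$ is light, the scalars can decay into $a_1a_1$, which has long been the main obstacle to a no-lose theorem for the model at the Large Hadron Collider (LHC) \cite{nolose}. For $2m_\tau<M_{a_1}<2m_b$ the relevant final state is $4\tau$. Belyaev et al.\ \cite{source} scanned this scenario and found sizable HS and VBF rates for many of their points. A scan, however, cannot show that a signal must be present.

The channel has since been searched for in decays of the 125 GeV boson. For $4<M_{a_1}<15$ GeV, the limits on its $4\tau$ branching ratio are $0.007$--$0.079$ from CMS \cite{cms} and $0.03$--$0.10$ from ATLAS \cite{atlas}. Their interpretation in the NMSSM still rests on scans \cite{cao,bomark,dw}. The most recent one that we know of finds no fully viable $4\tau$ point, but cautions that it has not exhausted the parameter space \cite{bench}.

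The tree-level vertex is known in terms of Lagrangian parameters \cite{review}, but large cancellations hide its size. These are understood near the R-symmetric limit \cite{dm,dg} and near the Peccei--Quinn (PQ) limit \cite{draper}; see also \cite{curtin,dp}. The closest work to ours is by Dobrescu and Matchev \cite{dm}, who explained the cancellation in the R limit with polar field coordinates. We take that method from them. Derm\'{\i}\v{s}ek and Gunion \cite{dg} noted that the vertex does not vanish in this limit, and that a dominant decay requires $A_\lambda\neq0$.

In this letter we keep the explicit symmetry breaking exactly, with no expansion in mixing angles or mass ratios. This exposes a positivity property and a sum rule which, to our knowledge, are new. Section 2 derives the vertex, the no-lose bound and its exceptions. Section 3 treats the HS and VBF rates and the consequences of present data. Section 4 contains our conclusions.

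\section{The NMSSM parameter space with a light $a_1$}

We consider the CP-conserving model with superpotential $\lambda SH_u\!\cdot\!H_d+\kappa S^3/3$ and $\lambda>0$. The vacuum values are $v_u=v\sin\beta$, $v_d=v\cos\beta$ and $v_s\equiv s=\mu/\lambda$, with $v=174$ GeV. We take $\mu>0$, since reversing the signs of $S$ and of all trilinear soft parameters covers $\mu<0$. Writing the neutral fields as $\rho_je^{i\phi_j}$ ($j=u,d,s$), the potential is
\begin{align}
V={}&U(\rho_u,\rho_d,\rho_s)-2\lambda A_\lambda\,\rho_u\rho_d\rho_s\cos(\phi_u+\phi_d+\phi_s)\nonumber\\
&-2\lambda\kappa\,\rho_u\rho_d\rho_s^2\cos(\phi_u+\phi_d-2\phi_s)+\tfrac23\kappa A_\kappa\,\rho_s^3\cos3\phi_s .
\label{V}
\end{align}
The smooth function $U$ is left \emph{arbitrary}. It may therefore include the large radiative corrections that raise the Higgs mass to 125 GeV. The phase-dependent part of the stop loop is added in section 2.2. Kinetic terms are canonical, and masses and vertices are derivatives of $V$. The word ``exact'' refers to this framework.

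We abbreviate $M_{a_1}$ to $M_a$ and define
\begin{equation}
M_A^2=\frac{2\mu(A_\lambda+\kappa s)}{\sin2\beta},\qquad
z=\frac{\kappa s}{A_\lambda+\kappa s},\qquad
\epsilon=\frac{v\sin2\beta}{2s}=\frac{\lambda v\sin2\beta}{2\mu},
\end{equation}
with $M_A>M_a$. The PQ limit has $z=0$ and the R limit has $z=1$. The condition $\kappa A_\lambda\ge0$ is equivalent to $0\le z\le1$.

\subsection{The vertex over the full parameter space}

Let $a_1$ have the $(u,d,s)$ components $P=(P_A\cos\beta,P_A\sin\beta,P_S)$, with $P_A^2+P_S^2=1$. Along $\phi_j=aP_j/(\sqrt2v_j)$, the three phases in Eq.~(\ref{V}) equal $a/(\sqrt2s\epsilon)$ times $P_A+\epsilon P_S$, $P_A-2\epsilon P_S$ and $3\epsilon P_S$. Expanding the cosines gives
\begin{gather}
M_a^2=D_\lambda+D_\kappa-3\kappa A_\kappa sP_S^2,\label{Ma}\\
D_\lambda=(1-z)M_A^2(P_A+\epsilon P_S)^2,\qquad D_\kappa=zM_A^2(P_A-2\epsilon P_S)^2.\nonumber
\end{gather}
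The quadratic form in Eq.~(\ref{Ma}) is the usual CP-odd mass matrix. The first row of its eigenvalue equation is
\begin{equation}
P_A=-n(1-3z)\,\epsilon P_S,\qquad n=\frac{M_A^2}{M_A^2-M_a^2},
\label{PA}
\end{equation}
so $P_S\ne0$. Completing the square in $D\equiv D_\lambda+D_\kappa$ and using Eq.~(\ref{PA}), we obtain
\begin{equation}
D=9z(1-z)\,\epsilon^2M_A^2P_S^2+\frac{M_a^4}{M_A^2}P_A^2 .
\label{D}
\end{equation}

Now let $h$ be any of the three scalars, with components $e=(C_u\sin\beta,C_d\cos\beta,\theta)$. Here $C_u$ and $C_d$ are its reduced couplings to up-type and down-type fermions, and $\theta$ is its singlet component. Its reduced gauge coupling is $\xi=C_u\sin^2\beta+C_d\cos^2\beta$. We also define
\begin{equation}
C=C_u+C_d,\qquad t=\frac{v\theta}{s},\qquad
\gamma=(C_u\cos^2\beta+C_d\sin^2\beta)(M_h^2-2M_a^2).
\end{equation}

To find the vertex $V\supset\frac12g\,ha_1^2$, write the fields as $v_j+(x_j+iy_j)/\sqrt2$. The polar variables are then
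\begin{align*}
r_j&\equiv\sqrt2(\rho_j-v_j)=x_j+\frac{y_j^2}{2\sqrt2v_j}+\dots,\\
b_j&\equiv\sqrt2v_j\phi_j=y_j-\frac{x_jy_j}{\sqrt2v_j}+\dots
\end{align*}
The potential is stationary at the vacuum and even in the phases. Hence
\[
V=V_0+\tfrac12r^T{\cal M}^2r+\tfrac12b^T{\cal N}(\rho)\,b+O(r^3,b^4),
\]
where ${\cal M}^2$ and the vacuum value of ${\cal N}$ are the CP-even and CP-odd mass matrices. Insert $x=eh$ and $y=Pa_1$, and use the two eigenvalue equations. The terms of order $ha_1^2$ give
\begin{equation}
\sqrt2\,g=(M_h^2-2M_a^2)\sum_j\frac{e_jP_j^2}{v_j}+\sum_je_j\frac{\partial}{\partial\rho_j}P^T{\cal N}P .
\label{gen}
\end{equation}
The three contributions to $P^T{\cal N}P$ have the vacuum values shown in Eq.~(\ref{Ma}). By Eq.~(\ref{V}), they are monomials in $(\rho_u,\rho_d,\rho_s)$ of degrees $(1,1,1)$, $(1,1,2)$ and $(0,0,3)$. Since $ve_j/v_j=(C_u,C_d,t)$, eliminating $A_\kappa$ with Eq.~(\ref{Ma}) leaves
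\begin{equation}
\boxed{\sqrt2\,vg=CD+\gamma P_A^2+t\left[(M_h^2-2M_a^2)P_S^2+3M_a^2-2D_\lambda-D_\kappa\right]}
\label{master}
\end{equation}
The function $U$ enters only through the mass and mixing of $h$.

As a check, take $A_\lambda=A_\kappa=0$ and $s\gg v$. Then $M_a=D=0$, $P_A^2\simeq4\epsilon^2$ and, at tree level, $\theta\simeq-(v/s)\lambda(\lambda-\kappa\sin2\beta)/(2\kappa^2)$. Eq.~(\ref{master}) becomes
\[
\sqrt2\,vg\simeq-M_h^2\,\frac{v^2}{s^2}\,\frac{(\lambda-2\kappa\sin2\beta)(\lambda+\kappa\sin2\beta)}{2\kappa^2},
\]
which is Eq.~(4.11) of Ref.~\cite{dm} in our normalisation.

\subsection{Narrowing to $\kappa A_\lambda\ge0$: the no-lose bound}

Ref.~\cite{source} scanned positive $\kappa$ and $\mu$, and found that a light $a_1$ favours positive $A_\lambda$. In this region Eq.~(\ref{master}) is governed by a positive form,
\begin{equation}
Q=\alpha_1(P_A+\epsilon P_S)^2+\alpha_2(P_A-2\epsilon P_S)^2+\gamma P_A^2 .
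\end{equation}
We first bound $Q$ for general coefficients, writing $\alpha=\alpha_1+\alpha_2$.

\medskip\noindent{\bf Lemma.} {\it If $\gamma>0$, $\alpha>0$, $\alpha_2\ge0$ and $\alpha_1\ge-\gamma/[3(1+\epsilon^2)]$, then}
\begin{equation}
Q\ \ge\ \Phi(\alpha_1,\alpha_2,\gamma)\equiv\frac{\epsilon^2\,[9\alpha_1\alpha_2+\gamma(\alpha_1+4\alpha_2)]}{\alpha+\gamma+\epsilon^2(\alpha_1+4\alpha_2)}
\ \ge\ \Phi_0\equiv\frac{\epsilon^2\gamma}{1+\epsilon^2+\gamma/\alpha}.
\label{Phi}
\end{equation}

\noindent{\it Proof.} The numerator and denominator of $\Phi$ are the determinant and trace of the matrix of $Q$ in the variables $(P_A,P_S)$. They can be written as
\[
\epsilon^2\gamma\alpha+3\epsilon^2\alpha_2(\gamma+3\alpha_1)\qquad\text{and}\qquad[\gamma+(1+\epsilon^2)\alpha]+3\epsilon^2\alpha_2 .
\]
Both are positive, so both eigenvalues are positive. The smaller one is at least the determinant divided by the trace, which gives $Q\ge\Phi$. The same expressions show that $\Phi$ is a weighted mean of $\Phi_0$ and $\gamma+3\alpha_1$. By hypothesis, $\gamma+3\alpha_1\ge\gamma\epsilon^2/(1+\epsilon^2)\ge\Phi_0$. $\square$

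\medskip
Let $B={\rm BR}(h\to a_1a_1)$, and let $\Gamma_0$ be the width of $h$ into all other final states. The partial width is $\Gamma(h\to a_1a_1)=g^2p_h/(32\pi M_h)$, with $p_h=(1-4M_a^2/M_h^2)^{1/2}$. Therefore
\begin{equation}
\sqrt2\,v|g|=\Lambda^2\sqrt{\frac B{1-B}},\qquad\Lambda^4=\frac{64\pi v^2M_h\Gamma_0}{p_h}.
\label{Lam}
\end{equation}
For $M_h=125$ GeV, $\Gamma_0=4.1$ MeV and $M_a\le10$ GeV, one has $\Lambda^2\le1780$ GeV$^2$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\kappa A_\lambda\ge0$, and let $h$ be a scalar with $M_h>2M_a$, $C_u,C_d>0$ and $2t<C$. Set $\alpha_1=(C-2t)(1-z)M_A^2$ and $\alpha_2=(C-t)zM_A^2$. Then}
\begin{equation}
\boxed{\Lambda^2\sqrt{\frac B{1-B}}+(M_h^2+M_a^2)\,\frac{\lambda v}{\mu}\,\max(-\theta,0)\ \ge\ \Phi\ \ge\ \Phi_0>0}
\label{thm1}
\end{equation}

\noindent{\it Proof.} With these coefficients, Eq.~(\ref{master}) reads
\begin{equation}
\sqrt2\,vg=Q+t\,[(M_h^2-2M_a^2)P_S^2+3M_a^2].
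\label{gQ}
\end{equation}
The bracket lies between $0$ and $M_h^2+M_a^2$. The hypotheses give $\alpha_1,\alpha_2\ge0$ and $\alpha,\gamma>0$. The Lemma and Eq.~(\ref{Lam}) now give the result. $\square$

\medskip
The conditions on $h$ hold for a state resembling the Standard Model (SM) Higgs boson. The theorem has three notable features.
\begin{enumerate}
\item It assumes nothing about the masses or decays of the other two scalars. For a SM-like $h$ and $M_A\gg M_h$,
\[
\Phi\simeq\frac{\epsilon^2\,[18z(1-z)M_A^2+(1+3z)M_h^2]}{1+(1+3z)\epsilon^2}.
\]
The floor is lowest in the PQ limit and rises steeply away from both symmetric limits.

\item For $\theta\ge0$ it bounds $B$ alone. If the doublet--singlet entries of ${\cal M}^2$ have their tree-level form, the singlet row of the eigenvalue equation is
\[
({\cal M}^2_{ss}-M_h^2)\,\theta=2\lambda\mu v\left[\frac{(1+z)\,CM_A^2\sin^22\beta}{8\mu^2}-\xi\right].
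\]
For $h=h_1$ one has ${\cal M}^2_{ss}\ge M_h^2$. The decay is then unavoidable whenever $M_A\sin2\beta>2\mu\sqrt{2\xi/C}\simeq2\mu$.

\item It extends to the phase-dependent part of the stop loop, as we now show.
\end{enumerate}

Neglecting $D$ terms, the stop masses are $m_\pm^2=\bar m^2\pm\Delta$, where
\begin{gather*}
\bar m^2=\tfrac12(m_Q^2+m_U^2)+y_t^2\rho_u^2,\qquad\Delta^2=\tfrac14(m_Q^2-m_U^2)^2+X,\\
X=y_t^2\,|A_t\rho_ue^{i(\phi_u+\phi_d+\phi_s)}-\lambda\rho_s\rho_d|^2 .
\end{gather*}
Their one-loop potential is $\frac{3}{32\pi^2}\sum_\pm m_\pm^4[\ln(m_\pm^2/Q_0^2)-\frac32]$, with $Q_0$ the renormalisation scale. To second order in the phases, it changes $U$ and replaces $A_\lambda$ by
\[
A_\lambda+\frac{3y_t^2}{16\pi^2}A_tF,\qquad F=\frac12\int_{-1}^1d\tau\,\ln\frac{\bar m^2+\tau\Delta}{Q_0^2}.
\]
We absorb the vacuum value of this shift into $A_\lambda$. By Eq.~(\ref{gen}), the field dependence of $F$ then changes only $\alpha_1$, by
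\[
\delta=\frac{3y_t^2\mu A_t\,m_t^2}{4\pi^2\sin2\beta}\left\{C_u\frac{\partial F}{\partial\bar m^2}+X_t\,[C_uA_t-(C_d+t)\mu\cot\beta]\,\frac{\partial F}{\partial X}\right\},
\]
where $X_t=A_t-\mu\cot\beta$. Thus Theorem 1 holds with $\alpha_1\to\alpha_1+\delta$, provided that $\delta\ge-\gamma/[3(1+\epsilon^2)]$ and $\alpha$ stays positive.

This condition is mild. With $M^2=m_+m_-$, the integral gives
\begin{gather*}
0<\frac{\partial F}{\partial\bar m^2}=\frac{\ln(m_+^2/m_-^2)}{m_+^2-m_-^2}\le\frac1{M^2},\\
0<-\frac{\partial F}{\partial X}=\frac14\int_{-1}^1\frac{\tau^2d\tau}{\bar m^4-\tau^2\Delta^2}\le\frac1{6M^4}.
\end{gather*}
For SM couplings and $|X_t|\le\sqrt6M$, the two terms in braces have opposite signs, and each is at most $1/M^2$ in size. Take a running mass $m_t\le160$ GeV, $M_a\le10$ GeV and $\epsilon\le1/4$. The condition on $\delta$ then holds whenever $|\mu A_t|\le2.9\,M^2\sin^2\!\beta\sin2\beta$. In the rest of this letter we use Eq.~(\ref{V}), so that $\delta=0$.

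\subsection{Sharpness and blind spots}

We now allow either sign of $\kappa A_\lambda$, keeping $C_u,C_d>0$ and $M_h>2M_a$. Define $\hat\gamma=n^2(\gamma+CM_a^4/M_A^2)$. By Eqs.~(\ref{PA}) and (\ref{D}), the part of Eq.~(\ref{master}) that is not multiplied by $t$ is
\begin{equation}
G\equiv CD+\gamma P_A^2=\epsilon^2P_S^2\left[9CM_A^2\,z(1-z)+\hat\gamma\,(1-3z)^2\right].
\label{G}
\end{equation}
Assume $CM_A^2>\hat\gamma$, as is true for a SM-like $h$ with $M_A\ge M_h\gg M_a$. The bracket is then a concave quadratic in $z$, equal to $\hat\gamma$ at $z=0$ and to $4\hat\gamma$ at $z=1$. It has one root $z_-<0$ and one root $z_+>1$, and
\begin{equation}
G=9\epsilon^2P_S^2\,(CM_A^2-\hat\gamma)(z-z_-)(z_+-z).
\end{equation}
Hence \emph{a scalar with no singlet component decouples from $a_1a_1$ if and only if $z=z_\pm$}. For a SM-like state and large $M_A$,
\begin{equation}
z_-\simeq-\frac{M_h^2}{18M_A^2},\qquad z_+\simeq1+\frac{2M_h^2}{9M_A^2}.
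\end{equation}
The blind spots lie just outside the PQ and R limits.

To show that they are realised, we use the alignment limit of Ref.~\cite{align}. Let $U$ be the tree-level expression plus a term proportional to $\rho_u^4$, adjusted to give $M_h=125$ GeV. Impose
\begin{equation}
2\lambda^2v^2\sin^2\beta=M_h^2-M_Z^2\cos2\beta,\qquad4\mu^2=(1+z)M_A^2\sin^22\beta .
\end{equation}
Then $(\sin\beta,\cos\beta,0)$ is an eigenvector of ${\cal M}^2$, so $C_u=C_d=1$, $\theta=0$ and $\epsilon^2=\lambda^2v^2/[(1+z)M_A^2]$. We choose $\tan\beta=2$, which gives $\lambda=0.65$. The parameters $z$ and $M_A$ remain free. We fix $A_\kappa$ by requiring a given $M_a\le10$ GeV, with $z=0$ understood as a limit.

The remaining CP-even block involves the singlet and the doublet $H$ orthogonal to $h$. Its entries are
\begin{gather*}
{\cal M}^2_{HH}=M_A^2+O(v^2),\qquad|{\cal M}^2_{Hs}|=\lambda vM_A\sqrt{1+z}\,|\cos2\beta|,\\
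{\cal M}^2_{ss}=\lambda^2v^2\,\frac{1-z}{1+z}+\frac{4z^2M_A^2}{1+z}+\frac{D-M_a^2}{3P_S^2}.
\end{gather*}
For $z_-\le z\le z_+$ we have $G\ge0$, so $D\ge-\gamma P_A^2/2$, and the right side tends to zero at large $M_A$. For $z\le0.1$, the combination ${\cal M}^2_{ss}-({\cal M}^2_{Hs})^2/{\cal M}^2_{HH}$ then exceeds $0.4\lambda^2v^2-M_a^2/3>0$ at large $M_A$. For $z>0.1$, the term in $z^2M_A^2$ makes it positive. All these points are therefore local minima once $M_A$ is large enough. They show two things.
\begin{enumerate}
\item Theorem 1 is asymptotically sharp. For $0\le z\le1$, the left side of Eq.~(\ref{thm1}) equals $G$. The identity $(1-3z)^2=1+3z-9z(1-z)$ gives $G/\Phi=1+O(M_h^2/M_A^2)$, uniformly in $z$.
\item The sign condition cannot be removed. At $z=z_\pm$ the 125 GeV state has SM couplings and $g=0$, while the other scalars have $\xi=0$. No scalar yields a resonant $4\tau$ signal in HS or VBF, although $\lambda=0.65$.
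\end{enumerate}
We do not claim that these examples satisfy the constraints from outside the Higgs sector.

\section{Phenomenology in HS and VBF}

Theorem 1 allows the 125 GeV state to suppress its decay by mixing with the singlet. That mixing gives the other scalars a gauge coupling, so we now add their signals. We label all quantities by the scalar $h_i$. Its HS and VBF rates relative to the SM are $R_{ZZh_i}=\xi_i^2$. In the narrow-width approximation its $4\tau$ cross section is $\sigma_iR_{ZZh_i}B_i$. Here $\sigma_i$ is the SM cross section at mass $M_{h_i}$, multiplied by ${\rm BR}(a_1\to\tau^+\tau^-)^2$ and by the efficiency of any chosen selection, such as those of Ref.~\cite{source}.

The bracket in Eq.~(\ref{master}) equals $P_S^2K_i$, where
\begin{equation}
K_i=M_{h_i}^2-M_*^2,\qquad M_*^2=2M_a^2+\frac{2D_\lambda+D_\kappa-3M_a^2}{P_S^2},
\end{equation}
and $M_*^2$ is common to the three scalars. Orthogonality of the mixing matrix gives $\sum_i\xi_it_i=0$. Multiply Eq.~(\ref{master}) by $\xi_i/K_i$ and sum over any set $L$ of scalars with $K_i\ne0$. This gives the sum rule
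\begin{gather}
\sum_{i\in L}\frac{\sqrt2\,v\,\xi_ig_i}{K_i}=YD+ZP_A^2-P_S^2\sum_{i\notin L}\xi_it_i,\label{sum}\\
Y=\sum_{i\in L}\frac{\xi_iC_i}{K_i},\qquad Z=\sum_{i\in L}\frac{\xi_i\gamma_i}{K_i}.\nonumber
\end{gather}
When $L$ contains all three scalars, the last term is absent. The mixing that can cancel one vertex drops out of the sum.

\medskip\noindent{\bf Theorem 2.} {\it Let $\kappa A_\lambda\ge0$ and $Y,Z>0$. Let every scalar in $L$ have $M_{h_i}>2M_a$, $\sigma_i>0$ and total width $\Gamma_i$. Define}
\begin{gather*}
\Psi=\Phi\big((1-z)M_A^2Y,\ zM_A^2Y,\ Z\big)>0,\\
\ell=\Big|\sum_{i\notin L}\xi_it_i\Big|,\qquad W_i=\frac{64\pi v^2M_{h_i}\Gamma_i}{p_{h_i}K_i^2}.
\end{gather*}
{\it Then the total $4\tau$ cross section from the scalars in $L$ obeys}
\begin{equation}
\boxed{\sum_{i\in L}\sigma_iR_{ZZh_i}B_i\ \ge\ \frac{[\max(\Psi-\ell,0)]^2}{\sum_{i\in L}W_i/\sigma_i}}
\label{thm2}
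\end{equation}

\noindent{\it Proof.} The expression $YD+ZP_A^2$ is the form $Q$ with the coefficients shown in $\Psi$. By the Lemma, the right side of Eq.~(\ref{sum}) is at least $\Psi-\ell$. By the formula for the partial width, the square of the $i$th term on the left is $W_iR_{ZZh_i}B_i$. The Cauchy--Schwarz inequality gives Eq.~(\ref{thm2}). $\square$

\medskip
The condition $Y,Z>0$ is automatic if $L$ contains the SM-like state, and each of its members has $K_i>0$ and fermion couplings with the sign of its gauge coupling. For small mixing, $Y\simeq2/M_h^2$ and $Z\simeq1$, with $M_h=125$ GeV. A heavy doublet can be left out of $L$ at the price $\ell=|\xi_3\theta_3|v/s$.

We now apply the results to the 125 GeV state, with $M_a\le10$ GeV and $\kappa A_\lambda\ge0$. We assume
\begin{equation}
C_u,C_d\ge0.85,\qquad|\theta|\le0.3,\qquad\Gamma(h\to a_1a_1)\le0.6\ {\rm MeV},\qquad\frac{\lambda v}{\mu}\le\frac12 .
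\label{data}
\end{equation}
The first two are round figures representing the coupling measurements \cite{nature,comb}, and are not a fit. The third corresponds to the 12\% limit on undetected decays \cite{nature} for a total width of up to 5 MeV. It implies $\sqrt2v|g|\le681$ GeV$^2$.

Eq.~(\ref{gQ}) now bounds $D$. For $t\ge0$ we have $t\le0.15$, so $1.4D\le Q\le681$ GeV$^2$. For $t<0$ we have $1.7D\le Q\le(681+4720\,v/s)$ GeV$^2$. In both cases
\begin{equation}
D\le(490+2780\,v/s)\ {\rm GeV}^2 .
\label{Dmax}
\end{equation}
The determinant and trace argument of the Lemma, applied to $D$ itself, gives
\begin{equation}
(1+4\epsilon^2)\,D\ \ge\ 9z(1-z)\epsilon^2M_A^2=\tfrac92\,\lambda\kappa v^2\sin2\beta\,(1-z).
\label{Dmin}
\end{equation}
For illustration we use the reference values $\tan\beta=2$, $\lambda=0.5$, $\mu=290$ GeV and $M_A=1$ TeV, for which $v/s=0.3$ and $\epsilon=0.12$. The following features emerge.

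\begin{enumerate}
\item Eq.~(\ref{data}) implies $\epsilon\le1/4$. Every point that satisfies it must therefore obey
\begin{equation}
\lambda\kappa\sin2\beta\,\frac{A_\lambda}{A_\lambda+\kappa s}\ \le\ 0.0045+0.026\,\frac{\lambda v}{\mu}.
\label{excl}
\end{equation}
This holds however finely the parameters are tuned, and however $a_1$ decays. For comparison, Ref.~\cite{source} scanned $\lambda$ and $\kappa$ up to $0.7$.

\item At the reference values, Eqs.~(\ref{Dmax}) and (\ref{Dmin}) require $z<0.011$ or $z>0.989$. By Eq.~(\ref{PA}), $P_A/P_S$ is then within 4\% of its PQ value $-\epsilon$, or within 2\% of its R value $2\epsilon$. An $a_1$ that is light by an accidental cancellation far from both limits is excluded. In particular, $a_1$ cannot decouple from the $\tau$ lepton, which would require $z=1/3$. We also obtain $M_*^2\le2D/P_S^2<(53\ {\rm GeV})^2$, so every scalar above 53 GeV has $K_i>0$.

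\item For SM couplings, $\Gamma_0=4.1$ MeV and $M_a=10$ GeV, Theorem 1 gives the following floors at the reference values.
\begin{center}
\begin{tabular}{l|ccccc}
$z$ & $0$ & $10^{-3}$ & $10^{-2}$ & $0.5$ & $1$\\ \hline
$\Phi$ [GeV$^2$] & $217$ & $471$ & $2730$ & $62600$ & $834$\\
floor on $B$ & $1.5\%$ & $6.5\%$ & $70\%$ & $99.9\%$ & $18\%$
\end{tabular}
\end{center}
Even the lowest entry is comparable to the current $4\tau$ limits \cite{cms} when the decay $a_1\to\tau^+\tau^-$ dominates.

\item The size of the bound in Theorem 2 can be estimated at leading order in the mixing. Let $L$ consist of the SM-like and singlet-like scalars, and neglect $\ell$ and $M_*^2$. Their weights are $W\simeq0.013/(1-B)$ and $W'\simeq(v/s)^2/B'$, where primes denote the singlet-like state. For small $B$, $B'\simeq1$ and equal $\sigma_i$, the floor on $\sum_iR_{ZZh_i}B_i$ is about $0.2\%$ at $z=0$ and $3\%$ at $z=1$. A $4\tau$ search should therefore also cover parent masses other than 125 GeV.
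\end{enumerate}

\section{Conclusions}

We have replaced the sampled $4\tau$ rates of Ref.~\cite{source} and later scans by inequalities that hold over whole regions of the NMSSM parameter space. For $\kappa\mu A_\lambda\ge0$, a SM-like Higgs boson cannot avoid both the decay to $a_1a_1$ and mixing with the singlet. The bound is Eq.~(\ref{thm1}), and it is asymptotically sharp. When $Y,Z>0$, Eq.~(\ref{thm2}) bounds the summed HS and VBF cross section itself. For the opposite sign, the decay and the mixing vanish together only at $z=z_\pm$, and such points exist. A no-lose theorem for this channel over the entire parameter space is therefore impossible. Theorems 1 and 2 do not use $M_a<2m_b$, so they also apply to the $4b$ and $2b2\tau$ final states.

The results bound signal rates and do not establish a discovery significance, which needs backgrounds and detector effects. The floor vanishes with $\lambda\sin2\beta/\mu$, as it must when the singlet decouples. We have omitted momentum-dependent loop corrections and phase-dependent loops other than the stop loop, which we included only in Theorem 1. Within this framework, Eqs.~(\ref{master}) and (\ref{excl}) show where a light $a_1$ with $\kappa\mu A_\lambda\ge0$ can survive: next to the PQ limit, next to the R limit, or at small $\lambda\kappa\sin2\beta$.

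\end{document}
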